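# Excited-state quantum phase transitions in the Lipkin model with any number of levels

Claude

*Autonomous unpublished manuscript*

## Abstract

The excited-state quantum phase transitions (ESQPTs) of the Lipkin–Meshkov–Glick model have so far been classified for two and three levels. We classify them for any number $D\ge3$ of levels and arbitrary level energies. Every stationary point of the energy surface is either a collinear configuration or a closed planar polygon, and we give its energy, domain and Morse index in closed form. Apart from finitely many couplings, we also obtain the leading singularity of the density of states with its exact amplitude. For $D\ge4$ the polygons form continuous families. They produce a singularity of order $(D-1)/2$, stronger than the order $D-2$ of the standard classification, with an extra logarithm for four equally spaced levels. No polygon has an exponentially unstable mode. For three levels we correct the known table of indices and show that the Morse index does not determine the local dynamics at a separatrix.

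## I. Introduction

A phase transition is a nonanalytic change in the properties of a large system as a control parameter is varied. In a quantum system it can occur in the ground state [1], or higher in the spectrum as a singularity of the density of states (DOS). The latter is an excited-state quantum phase transition (ESQPT) [2,3].

In collective models, ESQPTs come from stationary points of the classical energy surface. Stránský and Cejnar showed that a nondegenerate stationary point in $f$ degrees of freedom gives a jump or a logarithmic divergence in the $(f-1)$th derivative of the DOS, according to the parity of its Morse index [4]. Degenerate points have been treated only in particular cases [4,5].

The two-level Lipkin–Meshkov–Glick (LMG) model [6] is understood in detail [7]. Its three-level version is a standard model of quantum chaos [8]. For three equally spaced levels, Mayorgas, Pérez-Fernández, Sáiz and Arias recently listed fourteen separatrices (stationary energies as functions of the coupling) with their indices [9]. They found numerically that the indices correlate with the regular and chaotic regions at strong coupling, and asked whether this holds at other couplings. Work on multilevel versions has concentrated on the ground and low-lying states [10,11]. We know of no ESQPT classification for $D\ge4$.

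The aim of this work is to give that classification for every $D$, together with the amplitudes of the singularities. It contains ESQPTs that fall outside the scheme of Ref. [4] and cannot occur for $D\le3$. We also compare the Morse index with the local dynamics. All results are analytical.

We use several known ideas. The Lagrange-multiplier treatment of ESQPTs is due to Ref. [5]. Collinear and polygonal critical points are familiar from planar linkages and the mean-field XY model [12,13], where the side lengths are fixed. Here the side lengths are dynamical and may vanish. Amplitudes at nondegenerate points were studied in Ref. [14], and the random-walk densities that appear below in Refs. [15,16].

Section II defines the model. Section III gives the stationary points and their indices. Section IV presents the DOS singularities, the three-level case and the stability analysis. Section V contains the conclusions, and the proofs are in Appendices A–C.

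## II. Model

Consider $N$ bosons in levels $j=0,\dots,D-1$, with $\mathrm U(D)$ generators $S_{ij}=b_i^\dagger b_j$. The Hamiltonian per particle is

$$
H=\frac1N\sum_j\varepsilon_jS_{jj}-\frac{\lambda}{N(N-1)}\sum_{i\ne j}S_{ij}^2,\qquad\lambda>0. \tag{1}
$$

It conserves the parity of each level population. We set $a_j=\varepsilon_j/(2\lambda)$. Equally spaced levels correspond to $a_j=g\,(j-\frac{D-1}{2})$. The model of Ref. [9] is the case $D=3$, $g=(1-\lambda)/(2\lambda)$.

The coherent states $|\beta\rangle=(\sum_j\beta_jb_j^\dagger)^N|0\rangle/\sqrt{N!}$, with $\sum_j|\beta_j|^2=1$, are labelled by points of $\mathbb CP^{D-1}$. Write

$$
n_j=|\beta_j|^2,\qquad w_j=\beta_j^2=n_je^{i\theta_j},\qquad W=\sum_jw_j .
$$

Then $\langle\beta|H|\beta\rangle=\lambda\mathcal E$, with the energy surface

$$
\mathcal E=\sum_j\left(2a_jn_j+n_j^2\right)-|W|^2 . \tag{2}
$$

The DOS in the thermodynamic limit is

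$$
\rho(e)=\int\delta\big(e-\mathcal E(\beta)\big)\,d\Omega , \tag{3}
$$

where $d\Omega$ is the normalized invariant measure on $\mathbb CP^{D-1}$.

Indeed, the eigenvalue distribution of $H/\lambda$ converges weakly to $\rho$ in each parity sector, by a standard argument [17]. For a product $\Pi$ of parity operators, the normalized trace of $\Pi H^m$ equals $\int\langle\beta|\Pi H^m|\beta\rangle\,d\Omega$. Normal ordering shows that the bounded integrand tends to $(\lambda\mathcal E)^m$ if $\Pi=1$, and to zero almost everywhere if $\Pi$ is not a scalar. Hence all moments converge.

## III. Mean field: stationary points and separatrices

Picture the $w_j$ as the sides of a planar chain of total length one, with end-to-end vector $W$. Let $S$ be the set of occupied levels, $k=|S|$, and $A_S=\sum_{j\in S}a_j$.

**Result 1.** *The stationary points of $\mathcal E$ are exactly the following.*

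*(a) Collinear points. Split $S$ into disjoint sets $P\neq\emptyset$ and $Q$, of sizes $p$ and $q$. Put $\gamma=4pq-k$, which is never zero, and*

$$
W=\frac{q-p+2(qA_P-pA_Q)}{\gamma},\qquad
\mu=\frac{1+A_S-(p-q)W}{k},\qquad \mu_\pm=\mu\pm W. \tag{4}
$$

*Up to a global phase, $w_j=n_j=\mu_+-a_j$ on $P$, and $-w_j=n_j=\mu_--a_j$ on $Q$. The solution exists when all these $n_j$ are positive and $W>0$. For $p=q=1$ we also allow $W=0$, and then identify $(P,Q)$ with $(Q,P)$. Each solution has $2^{k-1}$ parity copies.*

*(b) Polygons. Take $k\ge3$, $W=0$, $\mu_\pm=\mu=(1+A_S)/k$ and $n_j=\mu-a_j$ on $S$. The family exists when $0<n_j\le\frac12$ on $S$. It consists of all phases with $\sum_Sn_je^{i\theta_j}=0$.*

*In both cases the energy and the Morse index (the number of negative Hessian eigenvalues) are*

$$
\mathcal E_c=\frac{(1+A_S)^2}{k}-\sum_{j\in S}a_j^2+\frac{\gamma W^2}{k}, \tag{5}
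$$

$$
r=r_S+\#\{j\notin S:a_j<\mu_+\}+\#\{j\notin S:a_j<\mu_-\}. \tag{6}
$$

*The last term of Eq. (5) is absent for polygons. In Eq. (6), $r_S=0$ if $q=0$, $r_S=q+1$ if $q\ge1$, and $r_S=2$ for polygons.*

The proof is in Appendix A. It also shows that there are at most

$$
\frac{3^D-1}{2}+2^D-1-\frac{D(D+1)}2 \tag{7}
$$

separatrices. For generic level energies and large $\lambda$, all of them exist and have distinct energies. Their number is $14$, $45$ and $137$ for $D=3$, $4$ and $5$.

A triangle is rigid, but polygons with $k\ge4$ sides shorter than $\frac12$ can be flexed. They form a stationary set of dimension $k-3$, although flexing is not a symmetry of $H$.

We call the parameters *regular* if no stationary point has an empty level with $a_j=\mu_\pm$, and no polygon has a side equal to $\frac12$. For any fixed level energies, **all but finitely many couplings are regular** (Appendix A). Regular parameters still allow polygons that can be folded flat, as happens for equal spacing.

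## IV. Results

### A. Singularities of the density of states

Put $x=e-\mathcal E_c$ and $x_\pm=\max(\pm x,0)$. For a polygon, let $K$ be the probability density at the origin of the planar walk $\sum_Sn_je^{i\theta_j}$ with independent uniform angles. For a triangle of area $\Delta$, $K=1/(4\pi^2\Delta)$. For $k\ge5$, Kluyver's formula [15] gives

$$
K=\frac1{2\pi}\int_0^\infty t\prod_{j\in S}J_0(n_jt)\,dt>0 .
$$

**Result 2.** *Let the parameters be regular. Then $\rho$ is smooth away from the energies (5), and each solution in Result 1 contributes the following singular term $\rho_c$.*

*(a) For a collinear solution, $\nu=D-2$ and*

$$
\rho_c=\frac{(D-1)!}{2^{D-1}\,\nu!\,\sqrt\Lambda}\times
\begin{cases}(-1)^{r/2}\,x_+^\nu,& r\text{ even},\\[2pt]
(-1)^{(r+1)/2}\,\pi^{-1}x^\nu\ln|x|,& r\text{ odd},\end{cases} \tag{8}
$$

$$
\Lambda=|\gamma|\,W^{k-2}\prod_{j\in S}n_j\prod_{j\notin S}\big|(a_j-\mu_+)(a_j-\mu_-)\big| .
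$$

*(b) For a polygon family not covered by (c), $\nu=D-\frac{k+1}2$ and*

$$
\rho_c=(-1)^{r/2}\,\frac{(D-1)!\;\pi^{(k+1)/2}\,K}{\sqrt k\,\prod_{j\notin S}2|a_j-\mu|}\;\frac{x_+^\nu}{\Gamma(\nu+1)} . \tag{9}
$$

*(c) Suppose $k=4$ and the sides can be split in $L\ge1$ ways into two pairs of equal total length. Then Eq. (9) holds with*

$$
K\ \longrightarrow\ \frac{L\,\ln(1/|x|)}{8\pi^3\sqrt{\prod_Sn_j}}, \tag{10}
$$

*and with additional terms $b_+x_+^\nu+b_-x_-^\nu$, where $b_\pm$ are constants.*

*Near $\mathcal E_c$, the difference between $\rho$ and the sum of the $\rho_c$ at that energy is of Hölder class $C^{\nu+1/5}$, where $\nu$ is their smallest exponent.*

The proof is in Appendix B. No leading amplitude vanishes, so every separatrix whose energy is not shared with another is a true singularity. Case (a) has the form predicted in Ref. [4]. Cases (b) and (c) with $k\ge4$ do not.

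### B. The strongest ESQPT

Let $D\ge4$, and suppose the polygon with all $D$ levels occupied exists. It has $r=2$ and $\nu=(D-1)/2$. Every other family has $\nu\ge D/2$, so this singularity cannot be cancelled. The first singular derivative of $\rho$ therefore has order

$$
\left\lceil\frac{D-1}2\right\rceil ,
$$

whereas nondegenerate points affect only the derivative of order $D-2$. For odd $D$ this derivative has a downward jump. For even $D\ge6$ it diverges like $-x^{-1/2}$ from above.

The location is simple. Equation (2) gives $\mathcal E\ge\sum_j(2a_jn_j+n_j^2)-1$, with equality when all sides are aligned. The sum is convex and is minimized by the occupations of this polygon. So the ground state has the same occupations, with $|W|=1$ instead of $0$, and the transition lies at

$$
E=E_0+\lambda ,
$$

where $E_0$ is the ground-state energy per particle. For equal spacing, the polygon exists precisely when $|g|<2/[D(D-1)]$. This is the phase in which the ground state occupies every level.

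For four equally spaced levels, $n_0+n_3=n_1+n_2$ holds identically, so case (c) applies with $L=1$. For regular $g\in(0,\frac16)$,

$$
\rho_c=-\frac{8\,x_+^{3/2}\ln(1/|x|)}{\pi\sqrt{(1-4g^2)(1-36g^2)}}+O(|x|^{3/2}),\qquad x=e-\tfrac14+5g^2 . \tag{11}
$$

### C. The three-level model

Table I applies Results 1 and 2 to the model of Ref. [9], using its labels $f_i=\lambda\mathcal E_c$. The singular part of $\rho'$ is $(-1)^{r/2}\Theta(x)/(2\sqrt\Lambda)$ for even $r$, and $(-1)^{(r+1)/2}\ln|x|/(2\pi\sqrt\Lambda)$ for odd $r$. For the triangle, Eq. (9) takes this form with $\Lambda=3\Delta^2$.

**Table I.** Separatrices for $D=3$, with $g=(1-\lambda)/(2\lambda)$ and $0<\lambda\le1$. Parentheses in the index column give the values of $\lambda$ at which the index changes. For $f_3$, the sets $P$ and $Q$ are exchanged when $\lambda>3/4$.

| | $P;Q$ | $\mathcal E_c$ | domain | $r$ | $\Lambda$ |
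|---|---|---|---|---|---|
| $f_0$ | $012$ | $-\frac23-2g^2$ | $\lambda>\frac35$ | 0 | $\frac19(1-9g^2)$ |
| $f_1$ | $01$ | $-\frac12(1+g)^2$ | $\lambda>\frac13$ | 0, 1 $(\frac35)$ | $\frac38(1-g^2)(1+g)\lvert1-3g\rvert$ |
| $f_2$ | $0$ | $-2g$ | all | 0, 1, 2 $(\frac13,\frac12)$ | $\lvert(1-g^2)(1-4g^2)\rvert$ |
| $f_3$ | $12;0$ | $\frac25(1-g)^2$ | $\lambda>\frac13$ | 2, 3 $(\frac34)$ | $\frac3{125}(1-g)^2(1+4g)\lvert1-6g\rvert$ |
| $f_4$ | $2;1$ | $\frac12(1+g)^2$ | $\lambda>\frac13$ | 4 | $\frac18(1-g^2)(1+g)(1+5g)$ |
| $f_5$ | $12$ | $-\frac12(1-g)^2$ | $\lambda>\frac13$ | 1 | $\frac38(1-g^2)(1-g)(1+3g)$ |
| $f_6$ | $02$ | $-\frac12-2g^2$ | $\lambda>\frac12$ | 1 | $\frac38(1-4g^2)$ |
| $f_7$ | $1$ | $0$ | all | 2 | $(1-g^2)^2$ |
| $f_8$ | $2$ | $2g$ | all | 4, 3, 2 $(\frac13,\frac12)$ | $\lvert(1-g^2)(1-4g^2)\rvert$ |
| $f_9$ | triangle | $\frac13-2g^2$ | $\lambda>\frac34$ | 2 | $\frac1{144}(1-36g^2)$ |
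| $f_{10}$ | $2;01$ | $\frac25(1+g)^2$ | $\lambda>\frac23$ | 3 | $\frac3{125}(1+g)^2(1-4g)(1+6g)$ |
| $f_{11}$ | $1;02$ | $\frac25-2g^2$ | $\lambda>\frac57$ | 3 | $\frac3{125}(1-25g^2)$ |
| $f_{12}$ | $1;0$ | $\frac12(1-g)^2$ | $\lambda>\frac13$ | 3, 4 $(\frac57)$ | $\frac18(1-g^2)(1-g)\lvert1-5g\rvert$ |
| $f_{13}$ | $2;0$ | $\frac12+2g^2$ | $\lambda>\frac12$ | 3, 4 $(\frac23)$ | $\frac18(1-4g^2)\lvert1-16g^2\rvert$ |

The energies agree with Ref. [9], and the amplitudes are new. The fourteen energies are distinct polynomials in $g$, so apart from finitely many couplings each gives a true singularity. For example, at $\lambda=1$ the slope $\rho'$ jumps by exactly $-6$ at $e=\frac13$.

One row of indices needs correction. Reference [9] assigns $f_4$ the indices $1$, $2$ and $3$ on successive parts of $\frac13<\lambda<\frac57$. Its index is $4$ throughout, as it must be for the global maximum. As a check, for $\frac13<\lambda<\frac12$ Table I gives $\sum(-1)^r=3$, counting parity copies. This is the Euler characteristic of $\mathbb CP^2$. The value $r_4=1$ would give $-1$.

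### D. Morse index and stability

The classical flow is $i\dot\beta_j=\partial\mathcal E/\partial\bar\beta_j$, with time in units of $1/\lambda$. Let $\kappa$ denote an eigenvalue of its linearization at a stationary point.

**Result 3.** *(a) Each empty level contributes a pair with $\kappa^2=-4(a_j-\mu_+)(a_j-\mu_-)$. It is unstable exactly when $\mu_-<a_j<\mu_+$.*

*(b) At any polygon, for any $D$, every $\kappa$ is imaginary or zero. With $s=\sum_jn_j^2$ and $c=\sum_jw_j^2$, the nonzero eigenvalues of the occupied levels satisfy*

$$
\kappa^2=-8\left[1-s\pm\sqrt{1-2s+|c|^2}\right]. \tag{12}
$$

*(c) In the model of Ref. [9], let $\frac13<\lambda\le1$ and $\lambda\ne\frac34$. Then $f_7$ is hyperbolic, with double eigenvalues $\pm2\sqrt{1-g^2}$. The point $f_3$ for $\lambda<\frac34$, or $f_9$ for $\lambda>\frac34$, is elliptic. All these points have index $2$. For almost every such $\lambda$, and for $\lambda=1$, the elliptic point is accumulated by invariant tori of positive total measure.*

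The proof is in Appendix C. By (b), the strongest ESQPT has no exponential instability at its stationary points.

By (c), the index does not determine the local dynamics. In Ref. [9], $f_9$ was set aside because it shares its index with $f_2$, $f_7$ and $f_8$. At strong coupling those three are hyperbolic, while $f_9$ is elliptic.

The growth of the index with energy seen in Ref. [9] at $\lambda=1$ also fails for $D\ge4$. At $a=0$, the single-level states have $\mathcal E_c=0$ and $r=D-1$. The full polygon lies higher, at $\mathcal E_c=1/D$, with $r=2$.

## V. Conclusions

We have found all stationary points of the $D$-level LMG model and their Morse indices, and the leading DOS singularities at every regular coupling. Three levels are a borderline case, because the only polygon is a rigid triangle. From four levels on, flexible polygons give the dominant strong-coupling ESQPT. It has order $(D-1)/2$ and lies exactly $\lambda$ above the ground state.

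Two questions remain open. We have not classified the DOS singularities at the finitely many couplings where separatrices bifurcate. Also, Result 3 is local. It does not give the chaotic fraction of an energy shell, and it does not contradict the numerical findings of Ref. [9].

## Appendix A: Stationary points and Morse indices

**Stationary points.** With a real Lagrange multiplier $2\mu$ for $\sum_jn_j=1$, stationarity reads

$$
(a_j+n_j-\mu)\beta_j=W\bar\beta_j . \tag{A1}
$$

If $W\ne0$, choose the global phase so that $W>0$. For $j\in S$, taking moduli gives $a_j+n_j-\mu=\sigma_jW$ with $\sigma_j=\pm1$. Then $\beta_j=\sigma_j\bar\beta_j$, so $w_j=\sigma_jn_j$. Let $P$ and $Q$ collect the signs $+$ and $-$.

The conditions $\sum n_j=1$ and $\sum\sigma_jn_j=W$ become

$$
k\mu+(p-q)W=1+A_S,\qquad (p-q)\mu+(k-1)W=A_P-A_Q .
$$

The determinant is $\gamma$. It is nonzero because $4\gamma+1=(4p-1)(4q-1)\neq1$ for $p\ge1$. The solution is Eq. (4). Conversely, it solves Eq. (A1) whenever the $n_j$ are positive. The signs of the $\beta_j$, modulo an overall sign, give the $2^{k-1}$ copies.

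If $W=0$, then $n_j=\mu-a_j$ on $S$. The chain can close exactly when no side exceeds $\frac12$. This excludes $k=1$, and $k=2$ is the case $p=q=1$.

At every solution, $\mathcal E=\sum_S(n_j+a_j)^2-\sum_Sa_j^2-W^2$. For collinear points,

$$
\sum_S(n_j+a_j)^2=p\mu_+^2+q\mu_-^2=\frac{(1+A_S)^2+4pqW^2}{k}.
$$

For polygons the same sum is $(1+A_S)^2/k$. This proves Eq. (5).

**Hessian at a collinear point.** Fix the phase of one level $j_0\in P$. For $j\in S$, let $u_j$ and $\vartheta_j$ be the variations of $n_j$ and $\theta_j$, and put $v_j=\sigma_jn_j$. Tangent vectors satisfy $\sum u_j=0$ and $\vartheta_{j_0}=0$. The quadratic part of $\mathcal E-2\mu\sum n_j$ is

$$
u^T\mathsf Au+\vartheta^T\mathsf M\vartheta+2\sum_{j\notin S}\left[(a_j-\mu_+)(\operatorname{Re}\beta_j)^2+(a_j-\mu_-)(\operatorname{Im}\beta_j)^2\right], \tag{A2}
$$

where $\mathsf A=1-\sigma\sigma^T$ and $\mathsf M=W\operatorname{diag}(v)-vv^T$.

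The projection of $\sigma$ on the hyperplane $\sum u_j=0$ has squared length $4pq/k$. On this hyperplane, $\mathsf A$ is the identity if $q=0$. Otherwise it has one eigenvalue $-\gamma/k<0$, and the rest equal $1$. In the coordinates $u_j$, $j\ne j_0$, its determinant is $-\gamma$.

The matrix $\mathsf M$ annihilates constant vectors, since $\sum v_j=W$. For $W>0$ we may therefore evaluate it on the complement $v\cdot\vartheta=0$. There it equals the form $W\sum v_j\vartheta_j^2$. On $\mathbb R^k$ this form has $p$ positive and $q$ negative squares, and our subspace is its orthogonal complement to the positive vector $(1,\dots,1)$. Thus $\mathsf M$ has index $q$.

With $\vartheta_{j_0}=0$, the matrix determinant lemma gives $\det\mathsf M=W^{k-2}\prod_Sv_j$. For $p=q=1$ and $W=0$, both statements about $\mathsf M$ are immediate. Adding the three blocks proves Eq. (6) for collinear points.

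**Hessian at a polygon.** The quadratic part is

$$
\sum_Su_j^2-|\delta W|^2+2\sum_{j\notin S}(a_j-\mu)|\beta_j|^2,\qquad \delta W=\sum_S(u_j+in_j\vartheta_j)e^{i\theta_j}. \tag{A3}
$$

If the polygon is not flat, $\vartheta\mapsto\delta W$ maps onto $\mathbb C$. The occupied block then has two negative directions and $k-3$ null directions. If it is flat, that block is $u^T\mathsf Au-(v\cdot\vartheta)^2$ with $pq>0$, which again has index two. This completes the proof of Result 1.

**Regularity.** At $a=0$, collinear solutions have $\mu_+=(2q-1)/\gamma$ and $\mu_-=(2p-1)/\gamma$, both nonzero. Polygons have $\mu=n_j=1/k\notin\{0,\frac12\}$. So each of the finitely many conditions for irregularity is an affine equation in $1/\lambda$ that fails at $1/\lambda=0$. Each has at most one solution.

**Counting.** For $pq>0$, exchanging $P$ and $Q$ reverses $W$ and preserves the occupations. Each unordered splitting therefore gives at most one solution. There are $(3^D-1)/2$ such splittings, including those with $Q=\emptyset$. Adding the subsets with $k\ge3$ gives Eq. (7). All occupations are positive near $a=0$, so all these solutions occur for generic small $a$.

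By stationarity, $\partial\mathcal E_c/\partial a_j=2n_j$, so the polynomial $\mathcal E_c(a)$ determines $S$. For fixed $S$, the terms $\gamma W^2/k$ are nonzero and distinct, because the linear part of $W$ determines the unordered splitting. The energies are therefore generically distinct.

## Appendix B: Singularities of the density of states

**Reduction to oscillatory integrals.** Near a family with support $S$, the measure summed over parity copies is

$$
d\Omega=(D-1)!\prod_{j\in S\setminus\{j_0\}}\frac{du_j\,d\theta_j}{2\pi}\prod_{j\notin S}\frac{d^2\beta_j}{\pi}. \tag{B1}
$$

Use a parity-invariant partition of unity. Regions without stationary points contribute smooth terms to $\rho$. The contribution of a cutoff $\chi$ around one family has Fourier transform $I(\tau)=\int\chi\,e^{i\tau(\mathcal E-\mathcal E_c)}d\Omega$, with $I(-\tau)=\overline{I(\tau)}$. In cases (a) and (b) we show that, as $\tau\to+\infty$,

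$$
I(\tau)=C\,e^{i\pi(\nu+1-r)/2}\,\tau^{-\nu-1}+O(\tau^{-\nu-5/4}). \tag{B2}
$$

For $\tau>0$, the transform of $x_+^\nu/\Gamma(\nu+1)$ is $e^{i\pi(\nu+1)/2}\tau^{-\nu-1}$. For integer $\nu$, that of $-x^\nu\ln|x|/(\pi\,\nu!)$ is $e^{i\pi\nu/2}\tau^{-\nu-1}$. Cutting these functions off away from $x=0$ changes the transforms by rapidly decreasing terms at large $\tau$.

The remainder in Eq. (B2) is integrable at infinity against $|\tau|^{\nu+1/5}$, so it is the transform of a $C^{\nu+1/5}$ function. It therefore suffices to prove Eq. (B2) and compute $C$.

We use stationary phase with parameters [18]. A nondegenerate quadratic part with matrix $B$, dimension $d$ and index $r$ gives the factor

$$
(\pi/\tau)^{d/2}\,|\det B|^{-1/2}\,e^{i\pi(d-2r)/4}
$$

times the amplitude at the stationary point, with an error smaller by $O(1/\tau)$.

**Collinear points.** Here $d=2D-2$, and Appendix A gives $|\det B|=4^{D-k}\Lambda$. With Eq. (B1), $C=(D-1)!/(2^{D-1}\sqrt\Lambda)$. This proves Eq. (8).

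**Polygons that are not flat.** Let $y$ denote the variables $u_j$ for $j\in S\setminus\{j_0\}$ and $\beta_j$ for $j\notin S$. Write $W=U+iV$. Exactly,

$$
\mathcal E-\mathcal E_c=G(y)-U^2-V^2,\qquad G=\sum_Su_j^2+\sum_{j\notin S}\left[2(a_j-\mu)n_j+n_j^2\right],
$$

where $u_{j_0}$ is fixed by normalization. The quadratic part $G_2$ of $G$ has determinant $k\prod_{j\notin S}4(a_j-\mu)^2$.

Near a polygon that is not flat, $U$ and $V$ can replace two angles as coordinates. Apply stationary phase in $(y,U,V)$, so that $d=2D-k+1=2(\nu+1)$. The result is Eq. (B2) with

$$
C=\frac{(D-1)!\,\pi^{(k+1)/2}}{\sqrt k\prod_{j\notin S}2|a_j-\mu|}\,K_\chi,\qquad
K_\chi=\int\chi\,\delta(U)\delta(V)\,\frac{d^{k-1}\theta}{(2\pi)^{k-1}}\bigg|_{y=0}. \tag{B3}
$$

The $K_\chi$ add up to $K$. This is positive, because sides shorter than $\frac12$ always admit a polygon that is not flat. For a triangle, each of the two orientations has Jacobian $2\Delta$, so $K=1/(4\pi^2\Delta)$.

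**Flat polygons.** Now $w_j=v_j=\sigma_jn_j$ with $\sum v_j=0$. Regularity forces $p,q\ge2$. Since $V=v\cdot\vartheta+\dots$, we can still use $V$ as a coordinate. Call the other $k-2$ angular coordinates $t$.

At $y=V=0$, the quadratic part of $U$ is $-\frac12\sum v_j\vartheta_j^2$, restricted to $v\cdot\vartheta=0$ modulo constants. The constant vector is null for this form, so the restriction is nondegenerate, with $q-1$ positive and $p-1$ negative squares. By the Morse lemma with parameters, we can choose $t$ so that

$$
U=\zeta(t)+\phi(y,V),\qquad \zeta(t)=|t_+|^2-|t_-|^2,\qquad \phi=\sigma\cdot u+\text{higher orders}.
$$

The phase $G-V^2-(\zeta+\phi)^2$ depends on $t$ only through $\zeta$. At $\zeta=0$ its quadratic part in $(y,V)$ is $G_2-V^2-(\sigma\cdot u)^2$, which is nondegenerate because $\gamma\ne0$. Stationary phase in these $2D-k$ variables gives

$$
I(\tau)=\tau^{-\nu-1/2}\left[\int e^{i\tau\psi(\zeta)}\,m(\zeta)\,d\zeta+O(\tau^{-1})\right]. \tag{B4}
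$$

Here $\psi(\zeta)=(k/\gamma)\zeta^2+O(\zeta^3)$ is the stationary value. The function $m$ is the push-forward under $\zeta(t)$ of a smooth amplitude with small support.

Take polar coordinates in $t_+$ and $t_-$. For $\zeta>0$,

$$
m(\zeta)=\int_0^\infty(R+\zeta)^{(q-3)/2}R^{(p-3)/2}F(R+\zeta,R)\,dR ,
$$

with $F$ smooth and compactly supported. The formula for $\zeta<0$ is symmetric.

*Case $k\ge5$.* This formula shows that $m$ is continuous and that $|m'(\zeta)|\le\text{const}\,|\zeta|^{-1/2}$. Subtract from $m$ a smooth cutoff multiple of $m(0)$. The difference contributes $O(\tau^{-3/4})$ to the integral in Eq. (B4): estimate it directly on $|\zeta|<\tau^{-1/2}$, and integrate by parts once outside.

The leading term is thus the ordinary stationary-phase term with amplitude $m(0)$. Its full quadratic form is $G_2-V^2-(\zeta+\sigma\cdot u)^2$. A shift of $\zeta$ with unit Jacobian turns this into $G_2-V^2-U^2$. So Eqs. (B2) and (B3) hold again, with finite $K_\chi$. This proves Eq. (9).

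*Case $k=4$.* Here $p=q=2$, and $m$ is a constant times $\ln(1/|\zeta|)$ plus a function with the bounds just used.

To find the constant, note that a binary form with determinant $-h<0$ pushes Lebesgue measure forward to $h^{-1/2}\ln(1/|\zeta|)+O(1)$. Let $B=-\frac12\operatorname{diag}(v_j)$ on the three free angles. With respect to the measure $\delta(V)\,d^3\vartheta$, the restricted form has determinant

$$
\det B\,\big(v^TB^{-1}v\big)=-\tfrac14\prod_Sn_j .
$$

So each of the $L$ flat polygons contributes $\ln(1/|\zeta|)/(4\pi^3\sqrt{\prod n_j})$ in place of $K_\chi$.

Rescaling $\zeta$ by $\tau^{-1/2}$ in Eq. (B4) replaces $\ln(1/|\zeta|)$ by $\frac12\ln\tau$ plus a constant. Differentiating the transform of $x_+^\nu/\Gamma(\nu+1)$ with respect to $\nu$ shows that the factor $\ln\tau$ corresponds to $\ln(1/|x|)$, up to terms of order $\tau^{-\nu-1}$. Since $\nu$ is a half-integer, every such term is the transform of a real combination $b_+x_+^\nu+b_-x_-^\nu$. This proves Eq. (10) and completes Result 2.

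## Appendix C: Linearized dynamics

In the frame rotating with the stationary point,

$$
i\dot\beta_j=2(a_j+n_j-\mu)\beta_j-2W\bar\beta_j . \tag{C1}
$$

Empty levels enter $W$ and $n_j$ quadratically, so they decouple at linear order. Their equations give Result 3(a).

**Polygons.** Equation (C1) implies $i\dot w_j=4(a_j+n_j-\mu)w_j-4Wn_j$. Linearize at a polygon and put $Z=\sum_Su_jw_j$. Then

$$
\dot u_j=4\operatorname{Re}(i\,\delta W\,\bar w_j),\qquad
\frac{d\,\delta W}{dt}=4i(\delta W-Z),\qquad
\dot Z=2i\big(s\,\delta W-c\,\overline{\delta W}\big).
$$

The last two equations form a closed system. Its characteristic equation is

$$
\kappa^4+16(1-s)\kappa^2+64(s^2-|c|^2)=0,
$$

with roots (12). On the invariant subspace $\delta W=Z=0$ we have $\dot u=0$ and $\dot\vartheta=-4u$ modulo constants, so all other eigenvalues vanish.

Finally, $|c|\le s\le\max_jn_j\le\frac12$. Both values of $\kappa^2$ are therefore real and nonpositive. The empty levels are not unstable, since $\mu_+=\mu_-$. This proves Result 3(b).

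**Three levels.** The statement about $f_7$ is Result 3(a) with $\mu_\pm=\pm1$.

For $f_9$, we have $s=\frac13+2g^2<\frac12$ and $s^2-|c|^2=48\Delta^2=(1-36g^2)/9>0$. The two frequencies are thus nonzero and distinct. At $g=0$ they are $2\pm2/\sqrt3$, with ratio $2+\sqrt3$.

For $f_3$ with $\lambda<\frac34$, put $\eta=1-g\in(0,\frac56)$. Then $(n_0,n_1,n_2)=(3\eta,\,5-4\eta,\,\eta)/5$ and $W=(5-6\eta)/5$. Equation (A2) gives $\ddot u=-16\,\mathsf M\mathsf Au$. On the plane $\sum u_j=0$,

$$
\operatorname{tr}\mathsf{MA}=1-s>0,\qquad\det\mathsf{MA}=5Wn_0n_1n_2>0 .
$$

The discriminant is $\eta^2(100+920\eta-764\eta^2)/625>0$. So $f_3$ also has two distinct nonzero frequencies.

On each interval the frequency ratio is analytic in $\lambda$. It is not constant, because one frequency tends to zero as $\lambda\to\frac34$. Hence it is Diophantine for almost every $\lambda$. It is also Diophantine at $\lambda=1$, where it is a quadratic irrational.

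We now use Rüssmann's theorem, in the form stated in Ref. [19]: an elliptic equilibrium with Diophantine frequencies of a real-analytic Hamiltonian with two degrees of freedom is accumulated by a set of invariant tori of positive measure. This proves Result 3(c).
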